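\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Planar Choquard equations with arbitrary growth]{Solutions and groundstates of nonlinear Choquard equations in the plane with arbitrary growth at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battaglia and Van Schaftingen proved that the Choquard equation
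\[
-\Delta u+u=\bigl(I_\alpha*F(u)\bigr)F'(u)\qquad\text{in }\R^2
\]
has a groundstate when $F$ is nontrivial, subcritical at the origin and of subcritical exponential growth. We show that if $F$ is even and $1\le\alpha<2$, a nontrivial solution exists without any assumption at infinity. The same holds for $0<\alpha<1$ under an additional condition at the origin. We then obtain groundstates for a class of nonlinearities which contains $s^2e^{|s|^q}$ for every $q>2$ and imposes no upper bound on the growth. Examples show that evenness cannot be dropped, and that groundstates need some condition at infinity.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Choquard equation
\begin{equation}\label{P}\tag{$\mathcal P$}
-\Delta u+u=\bigl(I_\alpha*F(u)\bigr)F'(u)\qquad\text{in }\R^2,
\end{equation}
where $F\in C^1(\R,\R)$ and $I_\alpha(x)=A_\alpha|x|^{\alpha-2}$, with $A_\alpha>0$, is the Riesz potential of order $\alpha\in(0,2)$. The associated energy is
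\[
\cI(u)=\frac12\int_{\R^2}\bigl(|\nabla u|^2+u^2\bigr)-\frac12\int_{\R^2}\bigl(I_\alpha*F(u)\bigr)F(u).
\]
A \emph{groundstate} is a nontrivial solution of least energy. The physical background and the theory for power nonlinearities are surveyed in \cite{MV17}.

In dimensions three and higher, Moroz and Van Schaftingen \cite{MV15} obtained groundstates under hypotheses of Berestycki--Lions type \cite{BL}. Battaglia and Van Schaftingen \cite[Theorem 1.1]{BV} treated the plane. They proved that \eqref{P} has a groundstate, whose energy is the mountain pass level of $\cI$, provided that
\begin{itemize}
\item[$(F_0)$] $F$ is not identically zero;
\item[$(F_1)$] for each $\theta>0$, one has $|F'(s)|\le C_\theta\min\{1,|s|^{\alpha/2}\}e^{\theta s^2}$ on $\R$;
\item[$(F_2)$] $F(s)=o(|s|^{1+\alpha/2})$ as $s\to0$.
\end{itemize}

Beyond $(F_1)$, the literature concentrates on the critical growth $F(s)\approx e^{\theta s^2}$; see Alves and Yang \cite{AY}, Alves, Cassani, Tarsi and Yang \cite{ACTY}, Qin and Tang \cite{QT}, and Zhang, Liao, Tang and Qin \cite{ZLTQ}. These works impose structural conditions on $F$ together with a \emph{lower} bound, which places a minimax level below a compactness threshold. For instance, following de Figueiredo, Miyagaki and Ruf \cite{DMR}, the authors of \cite{ACTY} require $sF'(s)F(s)e^{-2\theta s^2}$ to exceed an explicit constant at infinity. For faster growth, $\cI$ is no longer finite on $H^1(\R^2)$. The truncation arguments known to us for planar problems of this kind need a parameter to be small or large; see for example \cite{AS}.

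Our first result says that, for even nonlinearities, the behavior at infinity plays no role in the solvability of \eqref{P}. Of $(F_1)$ we keep only the part that concerns the origin:
\begin{itemize}
\item[$(F_1^0)$] $|F'(s)|\le C|s|^{\alpha/2}$ for $|s|\le1$.
\end{itemize}
We also use the following alternative, which does not restrict $F$ when $\alpha\ge1$:
\begin{itemize}
\item[$(H)$] either $\alpha\ge1$, or $\limsup_{s\to0}|F(s)|/|s|^{1+\alpha}=\infty$.
\end{itemize}

\begin{theorem}\label{main}
Let $F\in C^1(\R,\R)$ be even and assume $(F_0)$, $(F_1^0)$, $(F_2)$ and $(H)$. Then \eqref{P} has a nontrivial bounded solution $u\in H^1(\R^2)$. More precisely, if $F$ is not identically zero on $[0,h]$, there is such a solution with $\|u\|_{L^\infty}\le h$.
\end{theorem}

The hypotheses are unchanged when $F$ is multiplied by a nonzero constant, so no parameter is involved. Unless $F$ vanishes near $0$, the theorem gives a sequence of nontrivial solutions that tends uniformly to zero. This is a nonlocal effect: an equation $-\Delta u+u=f(u)$ with $f(s)=o(s)$ has no uniformly small nontrivial solution in $H^1(\R^2)$.

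To obtain groundstates, we replace the upper bound in $(F_1)$ by a differential inequality:
\begin{itemize}
\item[$(F_3)$] $F\ge0$, $F(s)\to\infty$ as $|s|\to\infty$, and
\[
\liminf_{|s|\to\infty}\frac{sF'(s)/F(s)-2\log F(s)}{\log\log F(s)}>24 .
\]
\end{itemize}
As is customary in supercritical problems (see \cite{Pa}), \emph{solution} will mean a weak solution of finite energy that is also stationary under variations of the domain (Definition~\ref{def}). Stationarity is automatic for bounded weak solutions. It is also automatic for all weak solutions when $|F'(s)|\le Ce^{\theta s^2}$ for some $\theta$ (Proposition~\ref{reg}), so up to critical growth the notion is the usual one.

\begin{theorem}\label{ground}
Let $\alpha\in(0,2)$ and let $F\in C^1(\R,\R)$ satisfy $(F_1^0)$, $(F_2)$ and $(F_3)$. If \eqref{P} has a nontrivial solution, then it has a groundstate. In particular, \eqref{P} has a groundstate if moreover $F$ is even and $(H)$ holds.
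\end{theorem}

For $\alpha\ge1$, this gives groundstates for
\[
F(s)=s^2e^{|s|^q}\quad(q>2),\qquad F(s)=s^2\exp\bigl(e^{s^2}\bigr),\qquad F(s)=s^2e^{4\pi s^2-|s|}.
\]
The first two examples are supercritical. The third is critical and violates the lower bound of \cite{ACTY}. For $\alpha<1$, the same examples work with the factor $s^2$ replaced by $|s|^r$, where $1+\frac\alpha2<r<1+\alpha$.

One might hope that $(F_0)$, $(F_1^0)$ and $(F_2)$ alone give a groundstate. This is false, for two different reasons.

\begin{proposition}\label{counter}
Let $\alpha\in(0,2)$.
\begin{itemize}
\item[(a)] If $\theta$ is large enough and $F(s)=e^{\theta(s-1)_+^2}-1$, then \eqref{P} has no nontrivial weak solution.
\item[(b)] There is an even function $F\ge0$ satisfying $(F_0)$, $(F_1^0)$ and $(F_2)$ for which \eqref{P} has nontrivial solutions but no groundstate.
\end{itemize}
\end{proposition}

In contrast with (a), the even function $e^{\theta(|s|-1)_+^2}-1$ admits a groundstate for every $\theta>0$ when $\alpha\ge1$, by Theorem~\ref{ground}.

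Several questions remain open. We do not know whether $(H)$ can be removed for $\alpha<1$, nor whether the groundstates are bounded when $F$ is supercritical. We do not claim that the constant $24$ is optimal. For the model $e^{s^2}|s|^{-\gamma}$ at infinity, the limit in $(F_3)$ equals $\gamma$, so for $\gamma\le24$ our results give solutions but not groundstates.

To prove Theorem~\ref{main}, we truncate $F$ and minimize among functions that are odd across $m$ equally spaced lines. Such saddle solutions were introduced by Ghimenti and Van Schaftingen \cite{GV} for $m=1$ and by Xia and Wang \cite{XW} for larger groups. Xia \cite{Xia} obtained them for general nonlinearities of polynomial growth. The new point is the limit $m\to\infty$. The potential created by a long ring of bumps behaves like $\sum_{n\le m}n^{\alpha-2}$, which diverges when $\alpha\ge1$. As a result, the energy \emph{per sector} tends to zero, and this keeps the solution below the truncation level (Proposition~\ref{saddle}).

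For Theorem~\ref{ground}, the main task is to bound the $L^2$ norm of solutions from below (Proposition~\ref{mass}), without the Moser--Trudinger inequality and without information on sign or symmetry. We test the stationarity identity with a vector field $X$ whose derivative $X_{\bar z}$ is aligned with $\nabla u$. The resulting terms are estimated by Astala's sharp exponential bound for the Beurling transform \cite{As}. Its sharpness produces the coefficient $2$ of $\log F$ in $(F_3)$.

Section~\ref{sec2} collects the tools. Theorem~\ref{main} is proved in Section~\ref{sec3}, the lower bound in Section~\ref{sec4}, and Theorem~\ref{ground} in Section~\ref{sec5}. Section~\ref{sec6} contains the counterexamples.

\section{Preliminaries}\label{sec2}

Throughout the paper we set $p=1+\frac\alpha2\in(1,2)$ and
\[
\cD(f_1,f_2)=\iint I_\alpha(x-y)f_1(x)f_2(y)\dif x\dif y,\qquad \cD(f)=\cD(f,f).
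\]
Positive definiteness and the Hardy--Littlewood--Sobolev inequality \cite{LL} give
\begin{equation}\label{hls}
|\cD(f_1,f_2)|\le\cD(f_1)^{1/2}\cD(f_2)^{1/2},\qquad \cD(f)\le C\|f\|_{L^{2/p}}^2.
\end{equation}
If $|x-x'|\le1\le|x-y|$, then $I_\alpha(x-y)\le4I_\alpha(x'-y)$. Hence, for $f\ge0$,
\begin{equation}\label{harnack}
\int_{|x-y|\ge1}I_\alpha(x-y)f(y)\dif y\le4(I_\alpha*f)(x')\qquad\text{if }|x-x'|\le1 .
\end{equation}
Given a function $u$, we write
\[
M=M(u)=\int_{\R^2}u^2,\qquad D=D(u)=\cD(F(u)),\qquad V=I_\alpha*F(u).
\]
We identify $\R^2$ with $\mathbb C$ and denote the complex derivatives by the subscripts $z$ and $\bar z$. For real $u$ we have $|\nabla u|^2=4|u_z|^2$.

\begin{definition}\label{def}
A function $u\in H^1(\R^2)$ is a \emph{weak solution} of \eqref{P} if $\cD(|F(u)|)<\infty$, $VF'(u)\in L^1_{\mathrm{loc}}$, and \eqref{P} holds in the sense of distributions. It is a \emph{solution} if in addition
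\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\cI\bigl(u\circ(\mathrm{id}+tX)^{-1}\bigr)=0\qquad\text{for every }X\in C_c^\infty(\R^2,\R^2).
\]
\end{definition}

Changing variables and differentiating under the integral sign, we can write the last condition as
\begin{equation}\label{stat}
4\Re\int_{\R^2}X_{\bar z}\,u_z^2=\int_{\R^2}u^2g-\iint I_\alpha(x-y)F(u(x))F(u(y))\,\kappa(x,y)\dif x\dif y,
\end{equation}
where
\begin{equation}\label{gk}
g=\tfrac12\operatorname{div}X=\Re X_z,\qquad \kappa(x,y)=g(x)+g(y)-(2-p)\Re\frac{X(x)-X(y)}{x-y}.
\end{equation}
By cutting off and using dominated convergence, \eqref{stat} extends to every smooth $X$ with bounded gradient. The choice $X(x)=x$ gives the Poho\v zaev identity, and with it a formula for the energy:
\begin{equation}\label{poho}
M=pD,\qquad \cI(u)=\frac12\int_{\R^2}|\nabla u|^2+\frac{\alpha}{4p}M .
\end{equation}

\begin{proposition}\label{reg}
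Assume $(F_1^0)$ and $(F_2)$, and let $u$ be a weak solution. If $u$ is bounded, or if $|F'(s)|\le Ce^{\theta s^2}$ for some $\theta$, then $u$ is of class $C^1$, tends to zero at infinity, and is a solution.
\end{proposition}

\begin{proof}
Recall that $e^{\beta u^2}-1$ is integrable for all $\beta>0$ and $u\in H^1(\R^2)$; see \cite[Lemma 1.2]{ACTY}. In both cases, therefore, $F(u)\in L^q$ for $2/p\le q<\infty$ and $F'(u)\in L^q$ for $4/\alpha\le q<\infty$. H\"older's inequality shows that $V$ is bounded. Thus $u\in W^{2,q}(\R^2)$ for $4/\alpha\le q<\infty$, which gives the first two assertions.

We may now modify $F$ outside the range of $u$ so that $(F_1)$ holds. Then $\cI\in C^1(H^1(\R^2))$ by \cite[Proposition 2.3]{BV}, and $\cI'(u)=0$. Since $u\in W^{2,2}_{\mathrm{loc}}$, the curve $t\mapsto u\circ(\mathrm{id}+tX)^{-1}$ is differentiable in $H^1(\R^2)$ at $t=0$. The chain rule gives stationarity.
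\end{proof}

The Cauchy and Beurling transforms are
\[
\cC\mu(z)=\frac1\pi\int\frac{\mu(w)}{z-w}\dif w,\qquad \cS\mu(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{\mu(w)}{(z-w)^2}\dif w,
\]
where $\mathrm dw$ is area measure. They satisfy $(\cC\mu)_{\bar z}=\mu$ and $(\cC\mu)_z=\cS\mu$. The operator $\cS$ is an isometry of $L^2$ and is of weak type $(1,1)$; see \cite[Chapter 4]{AIM}. We need the following consequence of the area distortion theorem \cite[Section 1]{As}; see also \cite[Chapter 14]{AIM}.

\begin{proposition}[Astala]\label{astala}
There is an absolute constant $C$ such that, for every disc $B$ and every measurable $\mu$ with $|\mu|\le\one_B$,
\[
\bigl|\{z\in B: |\Re\cS\mu(z)|>t\}\bigr|\le C|B|e^{-t}\qquad\text{for all }t>0.
\]
In particular, $\int_Be^{\beta|\Re\cS\mu|}\le C|B|/(1-\beta)$ for $0<\beta<1$.
\end{proposition}

\section{Construction of solutions with small amplitude}\label{sec3}

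For $m\ge2$, let $H_m$ be the space of functions in $H^1(\R^2)$ that are odd with respect to each line $\R e^{ij\pi/m}$, $j\in\mathbb Z$. These lines divide the plane into $2m$ open sectors. Theorem~\ref{main} will follow from a statement about truncated nonlinearities.

\begin{proposition}\label{saddle}
In addition to the hypotheses of Theorem~\ref{main}, assume that $F$ is nondecreasing on $[0,\infty)$ and constant for large $|s|$. Then, for every large $m$, the problem \eqref{P} has a solution $u_m\in H_m\setminus\{0\}$, and
\[
\limsup_{m\to\infty}\|u_m\|_{L^\infty}\le k\qquad\text{for every $k>0$ with $F(k)>0$.}
\]
\end{proposition}

We work under these assumptions until the proposition is proved. Then $0\le F(s)\le C|s|^p$, the functional $\cI$ is of class $C^1$, and \eqref{hls} gives
\begin{equation}\label{C0}
D(v)\le C_0M(v)^p\qquad\text{for all }v\in L^2(\R^2).
\end{equation}
When $D(u)>0$, we define the dilation invariant functional
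\[
\cJ(u)=\max_{t>0}\cI\bigl(u(\cdot/t)\bigr)=\frac12\int_{\R^2}|\nabla u|^2+c_\alpha\Bigl(\frac{M(u)^p}{D(u)}\Bigr)^{2/\alpha},\qquad c_\alpha=\frac{\alpha}{4p}\,p^{-2/\alpha},
\]
and we set $b_m=\inf\{\cJ(u):u\in H_m,\ D(u)>0\}$. By \eqref{C0}, $b_m>0$.

\begin{lemma}\label{level}
One has $b_m/m\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $1\le L\le m$ be an integer and let $\varphi\in H^1_0(B_1)$ be radial with $\int F(\varphi)>0$. Consider the points
\[
x_{j,l}=(m+2l)e^{i(j+1/2)\pi/m},\qquad j\in\mathbb Z/2m\mathbb Z,\quad 0\le l<L.
\]
Since $m\sin\frac{\pi}{2m}\ge1$, the discs $B_1(x_{j,l})$ are disjoint and each lies in a sector. Thus $u=\sum_{j,l}(-1)^j\varphi(\cdot-x_{j,l})$ belongs to $H_m$. For $L\le n\le m$, any two points of $B_1(x_{j,l})$ and $B_1(x_{j+n,l'})$ are at distance at most $14n$. It follows that $D(u)\ge c\,m\Sigma$ with $c>0$, where
\[
\Sigma=L^2\Bigl(\int F(\varphi)\Bigr)^2\sum_{n=L}^mn^{\alpha-2}.
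\]
Because $2p/\alpha=1+2/\alpha$, we obtain
\begin{equation}\label{bm}
\frac{b_m}{m}\le L\int|\nabla\varphi|^2+C\Bigl(\frac{(L\,M(\varphi))^p}{\Sigma}\Bigr)^{2/\alpha}.
\end{equation}

Suppose first that $\alpha\ge1$. Fix $k>0$ with $F(k)>0$, and take $L=1$ and the Moser function $\varphi=\min\{k,\e\log^+(1/|x|)\}$. Then $\Sigma\to\infty$ as $m\to\infty$, so $\limsup b_m/m\le\int|\nabla\varphi|^2=2\pi k\e$.

Suppose next that $\alpha<1$. Fix a radial $\varphi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $0<s\le\sqrt\e$, take $\varphi=s\varphi_0$ and $L=\lceil\e/s^2\rceil$. Then $L\|\varphi\|_{H^1}^2\le C\e$, and for $m\ge2L$ we have
\[
\Sigma\ge cF(s)^2L^{1+\alpha}\ge c\,\e^{1+\alpha}\bigl(F(s)/s^{1+\alpha}\bigr)^2 .
\]
By $(H)$, we can choose $s$ so that the last term in \eqref{bm} is at most $\e$. Hence $\limsup b_m/m\le C\e$. In both cases $\e>0$ is arbitrary.
\end{proof}

\begin{lemma}\label{attained}
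For large $m$, the problem \eqref{P} has a solution $u_m\in H_m$ with $\cI(u_m)=b_m$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(v_n)$ in $H_m$, dilated so that $M(v_n)=1$. We may assume that $v_n\to v$ weakly in $H^1$, strongly in $L^2_{\mathrm{loc}}$ and almost everywhere, that $\int|\nabla v_n|^2\to a$, and that $D(v_n)\to d>0$. Then $b_m=\frac a2+c_\alpha d^{-2/\alpha}$. By Lemma~\ref{level}, for large $m$,
\begin{equation}\label{dlarge}
d\ge(c_\alpha/b_m)^{\alpha/2}\ge6C_0m^{-\alpha/2}.
\end{equation}
We also have
\begin{equation}\label{Dv}
D(v)\le d\,M(v)^p.
\end{equation}
This is trivial if $D(v)=0$. Otherwise it follows from $\cJ(v)\ge b_m$ and $\int|\nabla v|^2\le a$.

We next estimate $\cD(f_n)$, where $f_n=F(v_n)\one_{\{|x|>R\}}$. There are $6m$ ordered pairs of equal or adjacent sectors. By symmetry, \eqref{hls} and \eqref{C0}, each pair contributes at most $C_0(\frac1{2m}\int_{|x|>R}v_n^2)^p$.

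The remaining pairs only involve points with $|x-y|\ge2R\sin\frac\pi{2m}\ge R/m$. Fix $\delta>0$. The pairs of points with $\min\{|v_n(x)|,|v_n(y)|\}\le\delta$ contribute at most $C\sup_{0<|s|\le\delta}F(s)/|s|^p$. The others contribute at most $C\delta^{-4}(R/m)^{\alpha-2}$, because $F$ is bounded and $|\{|v_n|>\delta\}|\le\delta^{-2}$. In view of $(F_2)$,
\[
\cD(f_n)\le3C_0m^{-\alpha/2}\Bigl(\int_{|x|>R}v_n^2\Bigr)^p+\omega(R),
\]
where $\omega(R)$ is independent of $n$ and tends to zero as $R\to\infty$.

In $L^{2/p}$, the functions $F(v_n)\one_{B_R}$ converge strongly and the functions $f_n$ converge weakly. Hence $d\le D(v)+\limsup_n\cD(f_n)$. Letting $R\to\infty$ and using \eqref{dlarge} and \eqref{Dv}, we find
\[
1\le M(v)^p+\tfrac12\bigl(1-M(v)\bigr)^p .
\]
This forces $M(v)=1$. Therefore $v_n\to v$ in $L^2$, $D(v)=d$, and $v$ is a minimizer.

Let $u_m$ be the dilation of $v$ for which $M=pD$. At such a function the explicit formula for $\cJ$ gives $\cJ=\cI$ and $\cJ'=\cI'$. Thus $u_m$ is a critical point of $\cI$ on $H_m$. Since $F$ is even, the principle of symmetric criticality \cite[Theorem 1.28]{Wi} gives $\cI'(u_m)=0$, and Proposition~\ref{reg} applies.
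\end{proof}

\begin{proof}[Proof of Proposition~\ref{saddle}]
Write $u=u_m$. By symmetry, \eqref{poho} and Lemma~\ref{level}, each sector $S$ satisfies
\[
\int_S\bigl(|\nabla u|^2+u^2+VF(u)\bigr)\le\e_m:=Cb_m/m\to0 .
\]
Let $\Omega$ be a connected component of $\{u>k\}$. It is bounded, it lies in one sector $S$, and $|\Omega|\le\e_m/k^2$.

We first bound the diameter of $\Omega$. Let $x,x'\in\Omega$. Every line that crosses the segment $[x,x']$ orthogonally meets $\Omega$. Apply the inequality $2\sup v^2\le\int_\R(|v'|^2+v^2)$ to the restrictions of $u\one_S\in H^1(\R^2)$ to these lines, and integrate over the segment. This gives $2k^2|x-x'|\le\e_m$. Hence $\operatorname{diam}\Omega\le1$ for large $m$.

Since $F$ is bounded, \eqref{harnack} now gives $V(x)\le C+4V(x')$ for $x,x'\in\Omega$. We integrate in $x'$ and use $F(u)\ge F(k)$ on $\Omega$:
\[
|\Omega|\sup_\Omega V\le C|\Omega|+\frac4{F(k)}\int_SVF(u)\le C\e_m .
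\]
The function $u-k\in H^1_0(\Omega)$ satisfies $-\Delta(u-k)\le\|F'\|_{L^\infty}\sup_\Omega V$. By Talenti's comparison theorem \cite{Ta}, the solution $\psi\in H^1_0(\Omega)$ of $-\Delta\psi=1$ is bounded by $|\Omega|/4\pi$. The maximum principle therefore yields $u\le k+C\e_m$ in $\Omega$, with $C$ independent of $m$ and $\Omega$. Since $\sup u=-\inf u$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s_*=\max\{s\ge0:F=0\text{ on }[0,s]\}$, so that $s_*<h$.

Suppose that $F'(k)=0$ for some $k\in(s_*,h]$. Then $F(\min\{|s|,k\})$ is of class $C^1$ and satisfies $(F_0)$, $(F_1)$ and $(F_2)$. By \cite[Theorem 1.1]{BV}, the corresponding equation has a nontrivial solution $u$. Testing with $(u-k)_+$ and $(-u-k)_+$ shows that $|u|\le k$. Thus $u$ solves \eqref{P}.

Otherwise $F'$ has a constant sign on $(s_*,h]$. Replacing $F$ by $-F$ does not change \eqref{P}, so we may assume that this sign is positive. We modify $F$ outside $[-h,h]$ so that Proposition~\ref{saddle} applies, and we choose $k\in(s_*,h)$. For large $m$ we have $\|u_m\|_{L^\infty}\le h$, and then $u_m$ solves the original equation.
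\end{proof}

\section{A lower bound for the mass of solutions}\label{sec4}

In this section and the next, $F$ satisfies $(F_1^0)$, $(F_2)$ and $(F_3)$. We fix $\gamma>24$ and $s_1\ge1$ such that
\begin{equation}\label{F3}
F(s)\ge e\quad\text{and}\quad sF'(s)\ge F(s)\bigl(2\log F(s)+\gamma\log\log F(s)\bigr)\qquad\text{for }|s|>s_1 .
\end{equation}

\begin{proposition}\label{mass}
For every $E>0$ there is $M_0>0$ such that each nontrivial solution $u$ with $\cI(u)\le E$ satisfies $M(u)\ge M_0$.
\end{proposition}

From now on, constants may depend on $\alpha$, $F$ and $E$. By \eqref{poho}, the solutions under consideration are bounded in $H^1(\R^2)$. The proof uses three lemmas. The first one comes from testing the equation.

\begin{lemma}\label{test}
If $u$ is a solution with $\cI(u)\le E$, then
\begin{equation}\label{nehari}
\int_{\{|u|\le s_1\}}V|F'(u)u|\le CM,\qquad\int_{\R^2}V|F'(u)u|\le C,
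\end{equation}
and
\begin{equation}\label{nehari2}
\int_{\R^2}VF'(u)u\le\int_{\{|u|>M\}}|\nabla u|^2+CM .
\end{equation}
\end{lemma}

\begin{proof}
By $(F_1^0)$, \eqref{hls} and \eqref{poho}, the first integral is at most $CD^{1/2}M^{p/2}\le CM$.

By mollification, every bounded and compactly supported function in $H^1$ is an admissible test function. We test with truncated and cut off versions of $u$. Since $VF'(u)u\ge0$ on $\{|u|>s_1\}$, Fatou's lemma gives the second bound.

By dominated convergence, every $\psi\in H^1$ with $|\psi|\le|u|$ is now admissible. The choice $\psi=(|u|-M)_+\operatorname{sign}u$ gives
\[
\int VF'(u)u\le\int_{\{|u|>M\}}|\nabla u|^2+M+\int V|F'(u)|\min\{|u|,M\}.
\]
Splitting the last integral at $|u|=s_1$ and using \eqref{nehari}, we bound it by $CM$.
\end{proof}

The second lemma shows that a solution of small mass is large only on a very small set.

\begin{lemma}\label{small}
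There are $c,C>0$ such that $|\{|u|>1\}|\le Ce^{-c/\sqrt M}$ for every solution $u$ with $0<M\le1$.
\end{lemma}

\begin{proof}
For $\mu\in C_c^\infty(\mathbb C,\mathbb C)$, we take $X=\cC\mu$ and $X=i\cC\mu$ in \eqref{stat}. Since $F\ge0$ and $D\le M$,
\[
\Bigl|\int\mu\,u_z^2\Bigr|\le CM\bigl(\|\mu\|_{L^\infty}+\|\cS\mu\|_{L^\infty}\bigr).
\]
Both $\mu$ and $\cS\mu$ are continuous and vanish at infinity. The Hahn--Banach and Riesz theorems thus provide complex measures $\nu_1,\nu_2$, of total variation at most $CM$, such that
\[
\int\mu\,u_z^2=\int\mu\dif\nu_1+\int\cS\mu\dif\nu_2\qquad\text{for all }\mu\in C_c^\infty.
\]
Taking for $\mu$ the translates of an even mollifier $\eta_\e$, we get $\eta_\e*u_z^2=\eta_\e*\nu_1+\cS(\eta_\e*\nu_2)$. We apply the weak type $(1,1)$ estimate and let $\e\to0$. The result is $|\{|\nabla u|>t\}|\le CM/t^2$ for all $t>0$. Consequently $\int_A|\nabla u|\le C\sqrt{M|A|}$ for every measurable set $A$.

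The inequality $\|v\|_{L^2}\le C\|\nabla v\|_{L^1}$, applied to $v=\min\{(|u|-t)_+,\tau\}$, now gives
\[
\tau\,|\{|u|>t+\tau\}|^{1/2}\le C_1\sqrt M\,|\{|u|>t\}|^{1/2}.
\]
We take $\tau=2C_1\sqrt M$ and iterate, starting from $|\{|u|>\sqrt M\}|\le1$.
\end{proof}

The third lemma estimates the right-hand side of \eqref{stat} when only $X_{\bar z}$ is controlled.

\begin{lemma}\label{entropy}
Let $0<\delta\le\frac12$, and let $\mu\in C_c^\infty(\mathbb C,\mathbb C)$ satisfy $|\mu|\le1$ and $|\{\mu\ne0\}|\le2/\delta$. Define $g$ and $\kappa$ by \eqref{gk} with $X=\cC\mu$. Then, for all $\rho\ge0$ and all $f\ge0$ with $\cD(f)\le1$,
\begin{equation}\label{ent1}
(1-\delta)\int\rho|g|\le\int\rho\log^+\rho+\Bigl(3\log\frac1\delta+1\Bigr)\int\rho+C\delta
\end{equation}
and
\begin{multline}\label{ent2}
(1-\delta)\iint I_\alpha(x-y)f(x)f(y)\kappa(x,y)\dif x\dif y\\
\le2\int(I_\alpha*f)f\log^+f+\Bigl(6\log\frac1\delta+C\Bigr)\cD(f)+C\delta,
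\end{multline}
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Set $\beta=1-\delta$ and $A=2/\delta$. We shall use Young's inequality in the form
\begin{equation}\label{young}
ab\le a\log^+a+a\log\tfrac1\tau+\tau e^b\qquad(a\ge0,\ b\in\R,\ 0<\tau\le1).
\end{equation}

\emph{Step 1: estimates on a square.} Let $Q$ be a square with side $r$ and center $z_Q$. Let $3Q$ be the closed concentric square with side $3r$, and let $g_Q$ be the mean of $g$ on $Q$. Write $\mu=\mu_1+\mu_2$, where $\mu_1=\mu\one_B$ and $B=B_{5r}(z_Q)$.

We have $|\cC\mu_1|\le Cr$, and the $L^2$ isometry gives $\int_Q|\cS\mu_1|\le C|Q|$. On $3Q$ the function $\cC\mu_2$ is holomorphic, with second derivative bounded by $C/r$. Its first derivative $\cS\mu_2$ therefore has bounded oscillation there. Comparison with an annulus of area $A$ around $B$ gives $|\cS\mu_2(z_Q)|\le\log(1+A/|B|)$. Together with Proposition~\ref{astala} for $\mu_1$, these facts yield
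\begin{gather}
|g_Q|\le\log\Bigl(1+\frac A{|Q|}\Bigr)+C,\qquad\int_{3Q}e^{\beta|g-g_Q|}\le\frac{C|Q|}\delta,\label{sq1}\\
\Bigl|\Re\frac{X(x)-X(y)}{x-y}-g_Q\Bigr|\le C\qquad\text{for }x,y\in3Q,\ |x-y|\ge\frac r2.\label{sq2}
\end{gather}

\emph{Step 2: a Calder\'on--Zygmund decomposition.} Let $U$ be the union of the dyadic squares on which the mean of $|g|$ exceeds $1$. The maximal such squares are disjoint and satisfy $|g_Q|\le4$. Moreover $|U|\le\int g^2\le A$. By \eqref{sq1},
\begin{equation}\label{U}
\int_Ue^{\beta|g|}\le CA/\delta\le C\delta^{-2}.
\end{equation}
If $x\notin U$, then $|g(x)|\le1$, and $|g_Q|\le1$ for every dyadic square $Q\ni x$. We obtain \eqref{ent1} by applying \eqref{young} on $U$ with $a=\rho$, $b=\beta|g|$ and $\tau=\delta^3$.

\emph{Step 3: the double integral.} For $x\ne y$, let $Q\ni x$ be the dyadic square whose side $r$ satisfies $r/2<|x-y|\le r$. Then $y\in3Q$, and \eqref{sq2} gives
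\begin{equation}\label{kap}
\kappa(x,y)\le g(x)+g(y)-(2-p)g_Q+C.
\end{equation}

Consider first the pairs with $|x-y|>\sqrt A$. For them $|g_Q|\le C$, so that $\kappa\le g(x)+g(y)+C$. Let $W(x)=\int_{|x-y|>\sqrt A}I_\alpha(x-y)f(y)\dif y$. By \eqref{harnack} and \eqref{hls}, $W(x)\le C\cD(f,\one_{B_1(x)})\le C$. We apply \eqref{young} on $U$ with $a=f$, $b=\beta g$ and $\tau=\delta^3$, and use \eqref{U}. These pairs thus contribute to the left-hand side of \eqref{ent2} at most
\begin{equation}\label{far}
2\int Wf\log^+f+\Bigl(6\log\frac1\delta+C\Bigr)\int Wf+C\delta .
\end{equation}

Now let $|x-y|\le\sqrt A$. If neither point is in $U$, then $\kappa\le C$. For any $x$, the estimates \eqref{kap} and \eqref{sq1} give, with sums over dyadic squares,
\begin{align*}
\int_{|x-y|\le\sqrt A}I_\alpha(x-y)e^{\beta\kappa(x,y)}\dif y
&\le\frac C\delta e^{\beta g(x)}\sum_{Q\ni x,\ |Q|\le4A}\bigl(|Q|e^{\beta g_Q}\bigr)^{p-1}\\
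&\le\frac{CA^{p-1}}\delta e^{\beta g(x)}\sum_{Q\ni x,\ |Q|\le4A}\Bigl(\frac{|Q|}A\Bigr)^{\delta(p-1)}
\le\frac{C}{\delta^3}e^{\beta g(x)}.
\end{align*}
By \eqref{U} and the symmetry of $\kappa$, the integral of $I_\alpha(x-y)e^{\beta\kappa}$ over the pairs with $|x-y|\le\sqrt A$ and at least one point in $U$ is at most $C\delta^{-5}$. On these pairs we apply \eqref{young} with $a=f(x)f(y)$, $b=\beta\kappa$ and $\tau=\delta^6$. Since $\log^+a\le\log^+f(x)+\log^+f(y)$, the pairs with $|x-y|\le\sqrt A$ contribute at most \eqref{far} with $W$ replaced by $I_\alpha*f-W$. Adding the two contributions proves \eqref{ent2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
Let $u$ be a solution with $\cI(u)\le E$ and $0<M\le\frac12$, and set $\ell=\log(1/M)$. We show that $M$ cannot be arbitrarily small.

The set $\{|u|>M\}$ has measure at most $1/M$, so it is contained in an open set $O$ with $|O|\le2/M$. We have
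\[
\int_O|\nabla u|^2=\sup\Bigl\{-4\Re\int\mu\,u_z^2:\ \mu\in C_c^\infty(O,\mathbb C),\ |\mu|\le1\Bigr\}.
\]
For each such $\mu$, we use \eqref{stat} with $X=\cC\mu$, and Lemma~\ref{entropy} with $\delta=M$, $\rho=u^2$ and $f=F(u)$. Note that $6D+3M\le12D$ and $M\int|\nabla u|^2\le CM$. The Gagliardo--Nirenberg inequality also gives $\int u^2\log^+(u^2)\le\int u^4\le CM$. Therefore
\[
\int_{\{|u|>M\}}|\nabla u|^2\le2\int VF(u)\log^+F(u)+12D\ell+CM .
\]
The integral on the right is finite by \eqref{F3} and \eqref{nehari}, and its part over $\{|u|\le s_1\}$ is at most $CD$. Comparing with \eqref{nehari2}, and using \eqref{F3} and \eqref{nehari} again, we arrive at
\begin{equation}\label{key}
\gamma\int_{\{|u|>s_1\}}VF(u)\log\log F(u)\le(12\ell+C)D .
\end{equation}

Choose $\sigma<\frac12$ with $\gamma\sigma>12$. Set $T=\exp(M^{-\sigma})$ and $f_0=F(u)\one_{\{F(u)\le T\}}$. By Lemma~\ref{small},
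\[
\int f_0^{2/p}\le CM+T^{2/p}|\{|u|>1\}|\le CM .
\]
Hence $\int Vf_0\le CD^{1/2}M^{p/2}\le CM^{\alpha/4}D$, by \eqref{hls} and \eqref{poho}. If $M$ is small, then on $\{F(u)>T\}$ we have $|u|>s_1$ and $\log\log F(u)\ge\sigma\ell$. Dividing \eqref{key} by $D$, we obtain
\[
\gamma\sigma\ell\,(1-CM^{\alpha/4})\le12\ell+C .
\]
This is impossible for small $M$.
\end{proof}

\section{From nontrivial solutions to groundstates}\label{sec5}

It remains to pass to the limit in a sequence of solutions.

\begin{proposition}\label{conv}
Let $(u_n)$ be a sequence of nontrivial solutions with $\cI(u_n)\le E$. Up to a subsequence and to translations, $(u_n)$ converges weakly in $H^1(\R^2)$ to a nontrivial solution.
\end{proposition}

\begin{proof}
Write $V_n=I_\alpha*F(u_n)$ and $F_t=\min\{F,t\}$. By \eqref{F3} and \eqref{nehari}, for large $t$,
\begin{equation}\label{tail}
\cD\bigl(F(u_n)-F_t(u_n)\bigr)\le\int_{\{F(u_n)>t\}}V_nF(u_n)\le\frac C{\log t}.
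\end{equation}

\emph{Step 1: a nontrivial limit.} Proposition~\ref{mass} gives $D(u_n)\ge M_0/p$. By \eqref{tail} and \eqref{hls}, the norms $\|F_t(u_n)\|_{L^{2/p}}$ stay away from zero for some fixed $t$. By $(F_2)$, $F_t(s)^{2/p}\le\e s^2+C_\e s^4$ for every $\e>0$, so $\|u_n\|_{L^4}$ stays away from zero as well. By Lions' lemma \cite[Lemma 1.21]{Wi}, after translations and along a subsequence, $u_n\to u\ne0$ weakly in $H^1$, strongly in $L^2_{\mathrm{loc}}$ and almost everywhere.

\emph{Step 2: the equation.} By Fatou's lemma, $D(u)<\infty$ and $\cD(F(u)-F_t(u))\le C/\log t$. For fixed $t$, the functions $F_t(u_n)$ are bounded in $L^{2/p}\cap L^\infty$ and converge almost everywhere. Since $I_\alpha\in L^1+L^{2/(2-p)}$, it follows that $I_\alpha*F_t(u_n)\to I_\alpha*F_t(u)$ pointwise and boundedly. Moreover $\int_BI_\alpha*f\le C_B\cD(f)^{1/2}$ for every disc $B$ and every $f\ge0$. With \eqref{tail}, this shows that $V_n\to V$ in $L^1_{\mathrm{loc}}$, and almost everywhere along a subsequence.

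On $\{|u_n|\le t\}$, the functions $V_nF(u_n)$ and $V_n|F'(u_n)|$ are bounded by $C_tV_n$. By \eqref{F3} and \eqref{nehari}, their integrals over $\{|u_n|>t\}$ tend to zero as $t\to\infty$, uniformly in $n$. Vitali's theorem gives
\begin{equation}\label{vitali}
V_nF(u_n)\to VF(u)\quad\text{and}\quad V_nF'(u_n)\to VF'(u)\qquad\text{in }L^1_{\mathrm{loc}}.
\end{equation}
Thus $u$ is a weak solution, and $\Delta u_n\to\Delta u$ in $L^1_{\mathrm{loc}}$. The interior estimate $\|\nabla v\|_{L^1(B_R)}\le C_R(\|\Delta v\|_{L^1(B_{2R})}+\|v\|_{L^1(B_{2R})})$ then gives $\nabla u_n\to\nabla u$ in $L^1_{\mathrm{loc}}$.

\emph{Step 3: stationarity.} Let $X$ be smooth and supported in a disc $B$. Then $\kappa$ is bounded, and it vanishes when neither $x$ nor $y$ is in $B$. By \eqref{vitali} and Scheff\'e's lemma, the nonnegative functions $I_\alpha(x-y)F(u_n(x))F(u_n(y))$ converge in $L^1(B\times\R^2)$. Hence the right-hand side of \eqref{stat} passes to the limit.

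For the left-hand side we use the symmetrization of Delort \cite{De}. If $v\in C_c^\infty$, then $v_z=\frac14\cC(\Delta v)$, and so
\[
\int X_{\bar z}\,v_z^2=-\frac12\int Xv_z\Delta v=-\frac1{16\pi}\iint\frac{X(x)-X(y)}{x-y}\Delta v(x)\Delta v(y)\dif x\dif y .
\]
Thus $|\int X_{\bar z}v_z^2|\le C_X\|\Delta v\|_{L^1}^2$. By mollification, this bound holds for every compactly supported $v\in H^1$ with $\Delta v\in L^1$. We apply it to $v_n=\chi(u_n-u)$, where $\chi\in C_c^\infty$ equals $1$ on $B$. By Step 2, $\|\Delta v_n\|_{L^1}\to0$, so $\int X_{\bar z}\bigl((u_n-u)_z\bigr)^2\to0$. Weak convergence now gives $\int X_{\bar z}\bigl((u_n)_z\bigr)^2\to\int X_{\bar z}u_z^2$. Hence $u$ satisfies \eqref{stat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ground}]
Let $c$ be the infimum of $\cI$ over the nontrivial solutions. By assumption and \eqref{poho}, $0\le c<\infty$. Apply Proposition~\ref{conv} to a minimizing sequence $(u_n)$, and let $u$ be the nontrivial solution it provides. By \eqref{poho} and weak lower semicontinuity,
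\[
c\le\cI(u)=\frac12\int|\nabla u|^2+\frac\alpha{4p}\int u^2\le\liminf_{n\to\infty}\cI(u_n)=c .
\]
So $u$ is a groundstate. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\section{Two counterexamples}\label{sec6}

\begin{proof}[Proof of Proposition~\ref{counter}(a)]
Suppose that $u$ is a nontrivial weak solution. Proposition~\ref{reg} applies, so $v=(u-1)_+$ has compact support. Set $\rho=VF'(u)\ge0$. Then $u=\Gamma*\rho$, where $\Gamma>0$ is the fundamental solution of $-\Delta+1$. In particular $u>0$ and $v\ne0$. In this proof, constants do not depend on $\theta$.

\emph{Step 1: symmetry.} We use moving planes \cite{GNN,MZ}. Given a unit vector $e$ and $t\in\R$, let $x^t$ be the reflection of $x$ across the boundary of $\Pi_t=\{x\cdot e>t\}$. Call $t$ \emph{good} if $v(x)\le v(x^t)$ on $\Pi_t$. Both $F(u)$ and $F'(u)$ are nonnegative nondecreasing functions of $v$, and convolution with a radially decreasing kernel preserves this inequality. So for good $t$ it also holds for $V$, $\rho$ and $u$.

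The good values form a closed set which contains all large $t$ and is bounded below. Let $t_0$ be the least number such that every $t\ge t_0$ is good. Suppose that $u$ is not symmetric across $\partial\Pi_{t_0}$. The strong maximum principle and Hopf's lemma then give $u(x)<u(x^{t_0})$ in $\Pi_{t_0}$ and $\partial_eu<0$ on $\partial\Pi_{t_0}$. Since $u\in C^1$ and $v$ has compact support, every $t$ near $t_0$ is good, a contradiction. All the resulting lines of symmetry contain the barycenter of $v$. After a translation, $u$ is therefore radial and nonincreasing, and $\{u>1\}=B_R$ for some $R>0$.

\emph{Step 2: rough estimates.} Set $w=\frac1{2\pi}\int\rho$. Integrating the equation on $B_r$ gives $-ru'(r)\le w$. On $B_R$ we have
\begin{equation}\label{ratio}
F'(u)/F(u)\ge\max\{2\theta v,2/v\}\ge2\sqrt\theta .
\end{equation}
By \eqref{poho}, $\pi R^2\le M=p\int VF(u)\le2\pi w/\sqrt\theta$. From $u=\Gamma*\rho$ we also get $w\le C\int_{B_{R+1}}u\le C(\sqrt M+M)$. For large $\theta$, it follows that $w\le C/\sqrt\theta$ and $M\le C/\theta$. In particular $u\le\frac12$ on $\partial B_1$, and so $\frac12\le w\log(1/R)$. Thus
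\begin{equation}\label{R}
R\le e^{-1/(2w)},\qquad v(x)\le w\log(R/|x|)\quad\text{in }B_R .
\end{equation}
The function $\Gamma*\Gamma$ has Fourier transform $(1+|\xi|^2)^{-2}$. It is therefore Lipschitz, with value $\frac1{4\pi}$ at the origin. Hence
\begin{equation}\label{Mw}
M=\iint(\Gamma*\Gamma)(x-y)\rho(x)\rho(y)\dif x\dif y\ge\pi w^2(1-CR).
\end{equation}

\emph{Step 3: conclusion.} Set $v_0=p(1+w^2)/(\theta w)$ and $f_0=F(u)\one_{\{v<v_0\}}$. For large $\theta$, the estimates \eqref{ratio}, \eqref{R} and \eqref{Mw} give
\[
p\int_{\{v\ge v_0\}}VF(u)\le\frac{p\pi w}{\theta v_0}=\frac{\pi w^2}{1+w^2}\le\Bigl(1-\frac{w^2}2\Bigr)M .
\]
So $\int Vf_0\ge w^2D/2$, and \eqref{hls} gives $\cD(f_0)\ge w^4D/4\ge cw^6$.

On the other hand, where $v<v_0$ we have $\frac2p\theta v^2\le2v/w+2wv_0$, and $wv_0\le C$. By \eqref{R},
\[
\int f_0^{2/p}\le C\int_{B_R}\min\Bigl\{\frac{R^2}{|x|^2},e^{2v_0/w}\Bigr\}\dif x=C\pi R^2\Bigl(1+\frac{2v_0}w\Bigr)\le\frac{C}{w^2}e^{-1/w}.
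\]
By \eqref{hls}, $w^6\le C(w^{-2}e^{-1/w})^p$. Since $0<w\le C/\sqrt\theta$, this fails for large $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}(b)]
Let $F\in C^1$ be even, zero near the origin and nondecreasing on $[0,\infty)$, with $F(j)=e^{j^3}$ and $F'(j)=0$ for every integer $j\ge1$. Let $\cI_j$ be the energy associated with $F(\min\{|s|,j\})$. By \cite[Theorem 1.1 and its proof]{BV}, $\cI_j$ has a nontrivial critical point $u_j$ at its mountain pass level. As in the proof of Theorem~\ref{main}, $|u_j|\le j$. So $u_j$ solves \eqref{P} and $\cI(u_j)=\cI_j(u_j)$.

The function $\varphi_j=\min\{j,4j^{-2}\log^+(1/|x|)\}$ satisfies $\|\varphi_j\|_{H^1}^2\le C/j$ and equals $j$ on the disc of radius $e^{-j^3/4}$. Hence $D(\varphi_j)\ge ce^{j^3}$, and $\cI_j(\varphi_j)<0$ for large $j$. It follows that
\[
\cI(u_j)\le\max_{0\le t\le1}\cI_j(t\varphi_j)\le C/j .
\]
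By \eqref{poho}, every nontrivial solution has positive energy. The infimum of these energies is therefore zero and is not attained.
\end{proof}

\end{document}
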